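\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[The first Hodge eigenvalue in a conformal class]{Dual variational methods for the first Hodge eigenvalue in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 53C18, 35Q61}

\begin{abstract}
We minimize the first coexact Hodge eigenvalue in middle degree over a conformal class with fixed volume. In dimension four and in all odd dimensions $n\geq5$ we prove that the infimum is smaller than that of the sphere, and is attained by a generalized metric, whenever the class is not locally conformally flat. In dimension four we also settle the locally conformally flat case with vanishing second Betti number. The proofs use a dual variational method and do not require knowing the extremals on the sphere.
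\end{abstract}

\maketitle

\section{Introduction}

On a closed, connected and oriented Riemannian manifold $(M,g)$ of dimension $n\geq4$, the time-harmonic Maxwell equations become the eigenvalue problem $d^*d\alpha=\mu\alpha$ for a $k$-form $\alpha$. Let $\mu(g)$ be the least positive eigenvalue in the middle degree $k=\lfloor\frac{n-1}2\rfloor$. Jammes \cite{Jam} introduced the conformal invariant
$$
\mu^c(M):=\inf_{\tilde g\in[g]}\mu(\tilde g)\Vol(M,\tilde g)^{2/n}
$$
and proved $0<\mu^c(M)\leq\mu^c(\Sp^n)$, where $\Sp^n$ is the round sphere. Up to Hodge duality, this is the only degree in which the infimum is positive. As in the Yamabe problem \cite{Aub,Sch}, one wants to know whether the upper bound is strict and whether there is a minimizer. We refer to \cite{Jam,Jam2,EGP} for the background.

Smooth minimizers cannot be expected: by \cite{Jam} there is none on a four-manifold with nonzero Euler characteristic. Following Ammann's work on the Dirac operator \cite{Amm}, we therefore admit \emph{generalized metrics} $\rho^2g$ with $0\leq\rho\in L^n(M)$, $\rho\not\equiv0$. Their volume is $\|\rho\|_n^n$ and their first eigenvalue is defined by
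\begin{equation}\label{eq:mu}
\mu(\rho^2g)^{-1/2}=\sup_{\alpha,\beta}\frac{\int_M\alpha\wedge d\beta}{\big(\int_M\rho^{n-2k-2}|d\alpha|^2\big)^{1/2}\big(\int_M\rho^{2k-n}|d\beta|^2\big)^{1/2}}.
\end{equation}
Here $\alpha,\beta$ have degrees $k,n-k-1$, the denominator is required to be finite and positive, and $0/0:=0$ in the integrands. For smooth positive $\rho$ this is the usual Rayleigh principle in dual form. We use the following assumptions.
\begin{itemize}
\item[(A1)] $n=4$, or $n\geq5$ is odd.
\item[(A2)] $(M,g)$ is not locally conformally flat.
\item[(A3)] $n=4$, $H^2(M;\R)=0$, and $(M,g)$ is not conformally diffeomorphic to $\Sp^4$.
\end{itemize}

\begin{thm}\label{thm:Weyl}
Assume (A1),(A2). Then $\mu^c(M)<\mu^c(\Sp^n)$, and $\mu^c(M)$ is attained by a generalized metric.
\end{thm}

\begin{thm}\label{thm:flat}
The same conclusions hold under assumption (A3).
\end{thm}

We shall see that $\mu^c(\Sp^n)$ is attained as well. Hence the problem is completely solved for simply connected manifolds in the dimensions (A1), and for four-manifolds of positive scalar curvature: a minimizer exists, and $\mu^c(M)=\mu^c(\Sp^n)$ holds only for the round conformal sphere. Indeed, if (A2) fails, then $M$ is conformally the sphere in the first case \cite{Kui}. In the second case the Weitzenb\"ock formula gives $H^2(M;\R)=0$.

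The closest earlier work concerns $n\equiv3\pmod 4$, where $d^*d$ is the square of the curl operator. Enciso, Gerner and Peralta-Salas \cite{EGP} proved that the round metrics on $\Sp^3$ and $\R P^3$ are local minimizers. Wang and Zhang determined the sharp constant and the extremals on the sphere in these dimensions \cite{WZ1}, and studied the resulting curl-Yamabe problem on closed manifolds \cite{WZ2}. We claim no novelty for Theorem~\ref{thm:Weyl} when $n\equiv3\pmod4$, although our proof is independent of their results. For $n=4$ and $n\equiv1\pmod4$ we know of no earlier general result on either strictness or existence.

\medskip

Our method also applies to the conformally invariant Sobolev inequality for $1$-forms \cite{GT},
\begin{equation}\label{eq:Sob}
\inf_{d\zeta=0}\|\alpha-\zeta\|_n\leq K(M)\|d\alpha\|_{n/2},
\end{equation}
where $K(M)$ denotes the best constant. Its Euler-Lagrange equation is
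\begin{equation}\label{eq:Maxwell}
d^*\big(|d\alpha|^{\frac n2-2}d\alpha\big)=|\alpha|^{n-2}\alpha,\qquad\alpha\in L^n,\quad d\alpha\in L^{n/2}.
\end{equation}
For $n=4$ this is Maxwell's equation with Kerr nonlinearity, $d^*d\alpha=|\alpha|^2\alpha$. A ground state is a nontrivial weak solution with least $L^n$-norm.

\begin{thm}\label{thm:Sob}
Let $n\geq4$ and assume (A2) or (A3). Then $K(M)>K(\Sp^n)$, and equality in \eqref{eq:Sob} is attained by a ground state of \eqref{eq:Maxwell}.
\end{thm}

On $\R^3$, optimizers for \eqref{eq:Sob} were obtained by Frank and Loss \cite{FL}, see also \cite{MS}. The conjectured explicit optimizer turned out not to be one \cite{BM}. To our knowledge, the optimizers are unknown for $n\geq4$ too, so Aubin's test function computation is not available.

\medskip

Our starting point is Mandel's treatment of nonlinear Maxwell equations \cite{Man}. He takes the nonlinear term as the unknown, which removes the infinite-dimensional kernel from the problem. He then obtains local compactness from monotonicity and the Div-Curl Lemma. In Section~\ref{sec:dual} we carry this out at the critical exponent. Section~\ref{sec:Aubin} contains the main new observation: the strict inequality follows from (A2) as soon as one extremal on the sphere has a nonzero stress tensor. We verify this condition in Section~\ref{sec:ProofWeyl}. In Section~\ref{sec:ProofFlat} we treat locally conformally flat four-manifolds by a positive mass argument.

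Two cases of Jammes' problem remain open. One is that of the remaining locally conformally flat manifolds. The other is that of even $n\geq6$, where we have not been able to verify the condition on the stress tensor. We also do not study the regularity or the zero set of the optimal $\rho$.

\section{The dual problem}\label{sec:dual}

Fix integers $r,s\geq2$ with $r+s=n+1$ and put $\theta:=\frac{n+1}n$. The $L^{n/j}$-norm of a $j$-form is conformally invariant, so we freely identify $\Sp^n$ with $\R^n\cup\{\infty\}$.

Let $X^r$ be the closure of the smooth exact $r$-forms in $L^{n/r}$. By $L^p$-Hodge theory \cite{Sco}, the operator $\cR:=d^*\Delta^{-1}:X^r\to W^{1,n/r}$ is bounded and $d\cR P=P$. Thus $\cR$ is bounded into $L^{n/(r-1)}$ and compact into $L^{n/r}$. A \emph{primitive} of $P\in L^{n/r}$ is any $\alpha\in L^{n/(r-1)}$ with $d\alpha=P$. By smoothing, a form that has a primitive belongs to $X^r$.

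The closed $(r-1)$-forms in $L^{n/(r-1)}$ are the annihilator of $X^s$. So for $Z=(P,Q)\in\cZ(M):=X^r\times X^s$ with primitives $\alpha,\beta$, the quantity
$$
\cL(Z)=\cL(P,Q):=\int_M\alpha\wedge Q=(-1)^r\int_MP\wedge\beta
$$
is a bounded bilinear form that depends neither on the primitives nor on the metric. We consider two strictly convex energy densities:
$$
\text{(I)}\quad\Psi(Z)=\tfrac rn|P|^{n/r}+\tfrac sn|Q|^{n/s},\qquad\quad
\text{(II)}\quad r=s,\quad\Psi(Z)=\tfrac rn|Z|^{n/r},
$$
where $|Z|^2=|P|^2+|Q|^2$. Both satisfy $\Psi(t^rP,t^sQ)=t^n\Psi(P,Q)$ for $t\geq0$. Define
$$
E(Z):=\int_M\Psi(Z),\qquad J:=E-\cL,\qquad\Lambda(M):=\sup_{Z\neq0}\frac{\cL(Z)}{E(Z)^\theta}\in(0,\infty).
$$
The set of maximizers is invariant under $(P,Q)\mapsto(t^rP,t^sQ)$ and under conformal diffeomorphisms. If the orientation is reversed, we replace $Q$ by $-Q$.

Every maximizer can be scaled to a critical point of the dual functional $J$. Every nontrivial critical point satisfies $nE=(n+1)\cL$, so its quotient is $\theta^{-1}E^{-1/n}$. Consequently, if $\Lambda(M)$ is attained, the scaled maximizers are exactly the nontrivial critical points with least $E$. We call them \emph{dual ground states}. Writing $\Psi_P,\Psi_Q$ for the partial gradients of $\Psi$, the equation $J'(Z)=0$ reads
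\begin{equation}\label{eq:EL}
d\alpha=P,\quad d\beta=Q,\qquad\text{where}\quad *\alpha:=\Psi_Q(Z),\quad\beta:=(-1)^r*\Psi_P(Z).
\end{equation}

\begin{lem}\label{lem:equiv}~
\begin{itemize}
\item[(i)] In case (I) with $r=2$ we have $K(M)=\theta^\theta\Lambda(M)$. If $\Lambda(M)$ is attained, then $K(M)$ is attained by a ground state of \eqref{eq:Maxwell}.
\item[(ii)] Let $r=\lfloor\frac{n+1}2\rfloor$, and take (I) for even $n$ and (II) for odd $n$. Then $\mu^c(M)^{-1/2}=c_n\Lambda(M)$ with $c_n>0$. The infimum $\mu^c(M)$ does not change if generalized metrics are admitted, and it is attained by one if $\Lambda(M)$ is attained.
\end{itemize}
\end{lem}
\begin{proof}
In case (I), the inequality of arithmetic and geometric means gives $E(Z)^\theta\geq\theta^\theta\|P\|_{n/r}\|Q\|_{n/s}$. If $P,Q\neq0$, equality can be arranged by passing to $(tP,t^{-1}Q)$. Hence
\begin{equation}\label{eq:bilinear}
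\theta^\theta\Lambda(M)=\sup\frac{\cL(P,Q)}{\|P\|_{n/r}\|Q\|_{n/s}},
\end{equation}
and maximizers for $\Lambda(M)$ attain this supremum. For $r=2$ it equals $K(M)$ by the Hahn-Banach Theorem. Moreover, \eqref{eq:EL} is then equivalent to \eqref{eq:Maxwell}, with $Z=(d\alpha,|\alpha|^{n-2}*\alpha)$ and $E(Z)=\theta\|\alpha\|_n^n$. This proves (i).

In (ii), the supremum in \eqref{eq:mu} is taken over $(d\alpha,d\beta)=(P,Q)\in\cZ(M)$. For even $n$ the denominator is $\|P\|_2\|Q/\rho\|_2$. For odd $n$, passing to $(tP,t^{-1}Q)$ allows us to replace it by $\frac12\int|Z|^2/\rho$. H\"older's inequality gives
$$
\|Q\|_{n/s}\leq\|\rho\|_n\|Q/\rho\|_2\qquad\text{and}\qquad\|Z\|_{n/r}^2\leq\|\rho\|_n\int_M|Z|^2/\rho,
$$
respectively, with equality for $\rho=|Q|^{1/s}$ and $\rho=|Z|^{1/r}$. Thus $\mu(\rho^2g)^{-1/2}\|\rho\|_n^{-1}\leq c_n\Lambda(M)$, where $c_n=\theta^\theta$ or $c_n=2(r/n)^\theta$, and a maximizer yields equality. Smooth metrics come arbitrarily close to equality: take a smooth almost maximizer and $\rho=(|Q|^2+\eps)^{1/(2s)}$ or $\rho=(|Z|^2+\eps)^{1/(2r)}$.
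\end{proof}

The next result combines the local compactness argument of \cite[Section~5]{Man} with concentration-compactness \cite{Lio}.

\begin{prop}\label{prop:compact}
$\Lambda(\Sp^n)$ is attained. If $\Lambda(M)>\Lambda(\Sp^n)$, then $\Lambda(M)$ is attained.
\end{prop}
\begin{proof}
In both cases write $\Lambda=\Lambda(M)\geq\Lambda(\Sp^n)$ and take a maximizing sequence with $E(Z_j)=1$. On the sphere we use Hersch's lemma \cite{Her} to arrange, by M\"obius transformations, that the measures $\Psi(Z_j)\,dv$ have center of mass $0\in\R^{n+1}$. We apply Ekeland's principle to $\Lambda E^\theta-\cL\geq0$. After changing $Z_j$ by $o(1)$ we obtain
\begin{equation}\label{eq:PS}
\Lambda\theta E'(Z_j)-\cL'(Z_j)\to0.
\end{equation}
Along a subsequence, $Z_j\wto Z$. Put $\alpha_j:=\cR(P_j-P)$ and $\beta_j:=\cR(Q_j-Q)$. We may assume that
$$
\Psi(Z_j-Z)\,dv\wto\sigma,\qquad\alpha_j\wedge d\beta_j\wto\nu\qquad\text{as measures.}
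$$
For smooth $\chi$, the compactness of $\cR$ gives $d(\chi\alpha_j)=\chi\,d\alpha_j+o(1)$ in $L^{n/r}$, and likewise for $\beta_j$. This yields the div-curl identity
\begin{equation}\label{eq:divcurl}
\cL\big(d(\chi_1\alpha_j),d(\chi_2\beta_j)\big)\to\int\chi_1\chi_2\,d\nu.
\end{equation}
Testing \eqref{eq:PS} with $(d(\chi\alpha_j),d(\chi\beta_j))\wto0$, we find
$$
\Lambda\theta\,m_j\,dv\wto2\nu,\qquad\text{where }m_j:=\langle\Psi'(Z_j)-\Psi'(Z),Z_j-Z\rangle\geq0.
$$
In particular $\nu\geq0$. Next take $\chi_1=\chi^r$ and $\chi_2=\chi^s$ in \eqref{eq:divcurl}, with $\chi\geq0$. The definition of $\Lambda$ gives
\begin{equation}\label{eq:reverse}
\int\chi^{n+1}\,d\nu\leq\Lambda\Big(\int\chi^n\,d\sigma\Big)^\theta.
\end{equation}
So $\nu(A)\leq\Lambda\sigma(A)^\theta$ for all Borel sets $A$. Since $\theta>1$, the measure $\nu$ is carried by the countably many atoms $x_i$ of $\sigma$. Let $\sigma_i$ be their masses. If $\chi$ is supported in a small normal coordinate ball, the test forms can be moved to $\R^n$. Then \eqref{eq:reverse} holds with a constant that tends to $\Lambda(\Sp^n)$ as the ball shrinks. Hence $\nu(\{x_i\})\leq\Lambda(\Sp^n)\sigma_i^\theta$.

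We have $\int_Cm_j\to0$ for every compact set $C$ containing no $x_i$, so $m_j\to0$ in measure. By strict convexity, a subsequence of $(Z_j)$ converges to $Z$ almost everywhere. The Brezis-Lieb Lemma \cite{BL} now gives $E(Z)+\sum_i\sigma_i\leq1$, while
$$
\Lambda=\cL(Z)+\nu(M)\leq\Lambda E(Z)^\theta+\Lambda(\Sp^n)\sum_i\sigma_i^\theta.
$$
Thus one of the numbers $E(Z),\sigma_i$ equals $1$. If $\sigma_i=1$, then $\Lambda=\Lambda(\Sp^n)$ and $\Psi(Z_j)\,dv$ tends to a Dirac mass. This is excluded by the strict inequality or by the center of mass condition. So $E(Z)=1$ and $\cL(Z)=\Lambda$.
\end{proof}

\section{An Aubin inequality without explicit extremals}\label{sec:Aubin}

The \emph{stress tensor} of $Z=(P,Q)$ is the symmetric tensor given by
$$
T(v,v):=\langle i_v\Psi_P(Z),i_vP\rangle+\langle i_v\Psi_Q(Z),i_vQ\rangle-\Psi(Z)|v|^2.
$$
It satisfies $|T|\les\Psi(Z)$, and it is trace-free by the homogeneity of $\Psi$. The endomorphism-valued measure $T\,dv$ is conformally invariant. For a metric $\delta+h$ on $\R^n$ with $h$ small, we have $|P|^2_{\delta+h}=|P|^2-\sum h_{ij}\langle i_{e_i}P,i_{e_j}P\rangle+O(|h|^2|P|^2)$. Therefore
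\begin{equation}\label{eq:expansion}
\Psi_{\delta+h}(Z)\,dv_{\delta+h}=\Big(\Psi(Z)-\tfrac12\langle T,h\rangle+O\big(|h|^2\Psi(Z)\big)\Big)\,dx.
\end{equation}

\begin{thm}\label{thm:Aubin}
Let $n\geq4$ and assume (A2). If some maximizer for $\Lambda(\Sp^n)$ has $T\not\equiv0$, then $\Lambda(M)>\Lambda(\Sp^n)$.
\end{thm}

For an algebraic Weyl tensor $W$ on $\R^n$ we put $h_W(x)_{ij}:=\sum_{a,b}W_{iajb}x_ax_b$. The following proposition replaces the explicit knowledge of the extremal.

\begin{prop}\label{prop:moment}
Suppose that some maximizer for $\Lambda(\Sp^n)$ has $T\not\equiv0$, and let $W_0\neq0$ be an algebraic Weyl tensor. Then there is a maximizer $Z$ with
$$
\int_{\R^n}|x|^3\Psi(Z)\,dx<\infty\qquad\text{and}\qquad\int_{\R^n}\langle T,h_{W_0}\rangle\,dx<0.
$$
\end{prop}
\begin{proof}
Start with the given maximizer. The flow of a compactly supported vector field preserves $\cL$, so it cannot decrease $E$. By \eqref{eq:expansion}, the tensor $T\in L^1(\R^n)$ is divergence-free. Its Fourier transform is thus continuous, symmetric and trace-free, with $\hat T(\xi)\xi=0$. Since $n>3$, for almost every $y\in\R^n$ we have
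\begin{equation}\label{eq:finite}
\int_{\R^n}\Psi(Z(z))|z-y|^{-3}\,dz<\infty.
\end{equation}
For these $y$ define
$$
\cM_y(W):=\int_{\R^n}\frac{\langle T(z),h_W(z-y)\rangle}{|z-y|^4}\,dz.
$$

We claim that $\cM_y\neq0$ for some such $y$. The entries of $h_W$ are harmonic quadratic polynomials. So the Fourier transform of $h_W(z)|z|^{-4}$ is a nonzero multiple of $h_W(\xi)|\xi|^{-n}$, see \cite[Chapter~III, \S3]{Ste}. If the claim failed, we would get $\langle\hat T(\xi),h_W(\xi)\rangle=0$ for all $\xi$ and $W$. Fix $\xi\neq0$ and let $S$ be the real or imaginary part of $\hat T(\xi)$. Put $B:=|\xi|^{-2}\xi\otimes\xi-\frac1{n-2}\delta$ and
$$
W_{iajb}:=S_{ij}B_{ab}+S_{ab}B_{ij}-S_{ib}B_{aj}-S_{aj}B_{ib}.
$$
The Ricci contraction of this curvature tensor is $(\operatorname{tr}B)S-SB-BS=0$, so it is a Weyl tensor. Moreover, $h_W(\xi)=\frac{n-3}{n-2}|\xi|^2S$. Hence $S=0$, and so $T\equiv0$. This contradiction proves the claim.

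Fix $y$ with \eqref{eq:finite} and $\cM_y\neq0$, and transform $Z$ by the inversion $x=(z-y)/|z-y|^2$. The differential of this map is a multiple of the reflection in $x^\perp$. That reflection leaves $h_W(x)$ unchanged because $h_W(x)x=0$. So the new maximizer satisfies $\int|x|^3\Psi<\infty$ and $\int\langle T,h_W\rangle=\cM_y(W)$.

Finally, the Weyl tensors form a nontrivial irreducible representation of $O(n)$ \cite[Chapter~1.G]{Bes}. Hence the function $O\mapsto\cM_y(O\cdot W_0)$ on $O(n)$ has mean zero and does not vanish identically. It therefore takes a negative value, and an orthogonal transformation of the maximizer finishes the proof.
\end{proof}

Fixing the sign of an interaction term by a rotation is a familiar device in gluing arguments, see for instance \cite{BK}.

\begin{proof}[Proof of Theorem~\ref{thm:Aubin}]
By (A2) there is a point where the Weyl tensor $W_0$ is nonzero. After a conformal change, the Ricci tensor vanishes at this point. In normal coordinates on a small ball $B_{3c}$ we then have $g=\delta-\frac13h_{W_0}+O(|x|^3)$.

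Take $Z$ from Proposition~\ref{prop:moment}, normalized by $E(Z)=1$, and let $R:=c/\eps$. Lemma~\ref{lem:primitive}, applied in the chart at infinity, provides primitives $\alpha,\beta$ with
$$
\|\alpha\|_{L^{n/(r-1)}(|x|>R)}\les\|P\|_{L^{n/r}(|x|>R/2)}\les\eps^{3r/n},\qquad\|\beta\|_{L^{n/(s-1)}(|x|>R)}\les\eps^{3s/n}.
$$
Choose $\chi\in C_0^\infty(B_{2R})$ with $\chi=1$ on $B_R$ and $\|\chi\|_\infty+\|d\chi\|_n\les1$. Put $Z_\eps:=(d(\chi\alpha),d(\chi\beta))$. Then $Z_\eps=Z$ on $B_R$, and H\"older's inequality gives
$$
\int_{|x|>R}\Psi(Z_\eps)\,dx\les\eps^3,\qquad\cL(Z_\eps)=\Lambda(\Sp^n)+O(\eps^3).
$$
We move $Z_\eps$ to $M$ by $x\mapsto\eps x$. This preserves $\cL$. By conformal invariance, the energy is now computed with the metric $\delta-\frac{\eps^2}3h_{W_0}+O(\eps^3|x|^3)$ on $B_{2R}$. From \eqref{eq:expansion} and the finiteness of the third moment we get
$$
E_g(Z_\eps)=1+\frac{\eps^2}6\int_{\R^n}\langle T,h_{W_0}\rangle\,dx+O(\eps^3).
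$$
The integral is negative, so $\cL(Z_\eps)>\Lambda(\Sp^n)E_g(Z_\eps)^\theta$ for small $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Weyl}}\label{sec:ProofWeyl}

It remains to find a maximizer on the sphere with $T\not\equiv0$. The two energy densities require different arguments.

\subsection{Case (I)} For $r=2$ the reason is algebraic.

\begin{lem}\label{lem:I}
In case (I) with $r=2$, every maximizer has $T\not\equiv0$.
\end{lem}
\begin{proof}
The $(n-1)$-form $Q=*q$ is nonzero on a set of positive measure, and $|i_vQ|^2=|q|^2|v|^2-\langle q,v\rangle^2$. Suppose that $T=0$ at a point where $q\neq0$. Then
$$
\langle i_v\Psi_P,i_vP\rangle=c_1|v|^2+c_2\langle q,v\rangle^2\qquad\text{with }c_2>0,
$$
so the largest eigenvalue of this quadratic form is simple. But its matrix is a nonnegative multiple of $-A^2$, where $A$ is the skew-symmetric matrix of $P$. The largest eigenvalue of such a matrix has multiplicity at least two.
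\end{proof}

\subsection{Case (II)} Now $n=2k+1$ and $r=s=k+1$. Put $\rho:=|Z|^{1/r}$ and $a:=(\alpha,\beta)$, and let all operations act on pairs componentwise. Then \eqref{eq:EL} becomes
\begin{equation}\label{eq:ELII}
d\alpha=(-1)^r\rho*\beta,\qquad d\beta=\rho*\alpha,\qquad|a|=\rho^k.
\end{equation}
For a solution we have
\begin{equation}\label{eq:TII}
E(Z)=\frac rn\int\rho^n,\qquad T(v,v)=\rho\Big(\frac kn|v|^2|a|^2-|i_va|^2\Big).
\end{equation}
In high degree there is no algebraic obstruction to $T=0$. Instead, we show that $T\equiv0$ forces a sharp lower bound for the energy. The proof combines the Gallot-Meyer estimate \cite{GM} with a conformal weight, in the spirit of Hijazi's inequality \cite{Hij}.

\begin{prop}\label{prop:isotropic}
Let $Z\neq0$ be a critical point of $J$ on $\Sp^n$ in case (II). If $T\equiv0$, then $\int\rho^n\geq r^n|\Sp^n|$.
\end{prop}
\begin{proof}
On $\{\rho>0\}$ put $u:=a/|a|$. By Lemma~\ref{lem:regularity} we have $\rho^{n/2}u\in W^{1,2}$. So $u$ and $\log\rho$ have approximate derivatives almost everywhere on $\{\rho>0\}$, and we write $\tau:=d\log\rho$. There we have
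\begin{equation}\label{eq:du}
du=F-k\,\tau\wedge u,\qquad d^*u=r\,i_\tau u,\qquad\text{where }F:=\rho^{-k}da.
\end{equation}
The second identity follows from $d^*(\rho a)=0$, since $\rho a=\rho^ru\in W^{1,1}$. For the first, take $\chi=\min\{1,(\rho/\eps-1)_+\}\in W^{1,2}\cap L^\infty$. Then $\chi a\in W^{1,2}$, and $d(\chi a)=d\chi\wedge a+\chi\,da$ because $a\in L^2$ and $da\in L^1$.

From \eqref{eq:ELII}, $\beta\wedge\alpha=(-1)^k\alpha\wedge\beta$ and $T=0$ we obtain
\begin{equation}\label{eq:algebra}
|F|=\rho,\qquad\langle F,\tau\wedge u\rangle=0,\qquad|i_\tau u|^2=\frac kn|\tau|^2,\qquad|\tau\wedge u|^2=\frac rn|\tau|^2.
\end{equation}
In an orthonormal frame write $\nabla_{e_j}u=A_j+B_j$, where
$$
B_j:=\tau\wedge i_{e_j}u-e_j\wedge i_\tau u=\tau_ju-i_{e_j}(\tau\wedge u)-e_j\wedge i_\tau u.
$$
Then $\langle B_j,u\rangle=0$, $\sum e_j\wedge B_j=-k\,\tau\wedge u$ and $\sum i_{e_j}B_j=-r\,i_\tau u$. By $|u|=1$ and \eqref{eq:du}, it follows that $\langle A_j,u\rangle=0$, $\sum e_j\wedge A_j=F$ and $\sum i_{e_j}A_j=0$. The second expression for $B_j$ therefore gives
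$$
\sum_j\langle A_j,B_j\rangle=-\langle F,\tau\wedge u\rangle=0,\qquad\sum_j|B_j|^2=k|\tau\wedge u|^2+r|i_\tau u|^2.
$$
Also $|F|^2=\sum\langle A_j,i_{e_j}F\rangle\leq\sqrt r\,|F|(\sum|A_j|^2)^{1/2}$. Hence
\begin{equation}\label{eq:Kato}
|\nabla u|^2\geq\frac{\rho^2}r+\frac{2kr}n|\tau|^2.
\end{equation}

Let $w:=\rho^{(n-2)/2}$, $\phi:=(w-\eps)_+$ and $b:=\phi u$. Both $\phi$ and $b$ are Lipschitz functions of $\rho^{n/2}u$, so they belong to $W^{1,2}$. On $\{\phi>0\}$ we have $d\phi=\kappa\phi\tau$ with a function $\kappa\geq\frac{n-2}2$. By \eqref{eq:du}--\eqref{eq:Kato},
\begin{align*}
|db|^2+|d^*b|^2-|\nabla b|^2
&\leq\phi^2\Big(\frac kr\rho^2+\Big[\frac{r(\kappa-k)^2+k(r-\kappa)^2-2kr}n-\kappa^2\Big]|\tau|^2\Big)\\
&=kr\,\phi^2\Big(\frac{\rho^2}{r^2}+\frac{n-2-4\kappa}n|\tau|^2\Big)\\
&\leq kr\,\phi^2\Big(\frac{\rho^2}{r^2}-\frac{n-2}n|\tau|^2\Big).
\end{align*}
By the Weitzenb\"ock formula on $\Sp^n$, the left-hand side integrates to $kr\int\phi^2$. Letting $\eps\to0$, monotone convergence shows $w\in W^{1,2}$ and
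$$
\frac1{r^2}\int\rho^n\geq\int\Big(w^2+\frac4{n(n-2)}|\nabla w|^2\Big)\geq|\Sp^n|^{2/n}\Big(\int\rho^n\Big)^{\frac{n-2}n}.
$$
The last step is the sharp Sobolev inequality on the sphere \cite{Aub}. The claim follows.
\end{proof}

\begin{lem}\label{lem:II}
In case (II), some maximizer for $\Lambda(\Sp^n)$ has $T\not\equiv0$.
\end{lem}
\begin{proof}
Regard $\Sp^n$ as the unit sphere of $\mathbb C^r$. Let $\alpha$ be the restriction of $i_x\operatorname{Re}(dz_1\wedge\dots\wedge dz_r)$ to $\Sp^n$. Like every contraction of a constant $r$-form with $x$, it satisfies $d^*d\alpha=r^2\alpha$ \cite{GM}. Put $\beta:=(-1)^rr^{-1}*d\alpha$. The pair $a=(\alpha,\beta)$ is $SU(r)$-invariant and so has constant length. After multiplication by a constant, it solves \eqref{eq:ELII} with $\rho\equiv r$.

At $x=(1,0,\dots,0)$, the form $\alpha$ does not contain $d\operatorname{Im}z_1$, while $d\alpha$ is divisible by it. Hence $i_va=0$ for $v=ix$, and $T\not\equiv0$ by \eqref{eq:TII}.

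Now take a dual ground state, which exists by Proposition~\ref{prop:compact}. If its stress tensor is nonzero, we are done. Otherwise Proposition~\ref{prop:isotropic} shows that its energy is at least that of the explicit solution. The explicit solution is then a dual ground state as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Weyl}]
Choose $r$ and $\Psi$ as in Lemma~\ref{lem:equiv}(ii). The hypothesis of Theorem~\ref{thm:Aubin} holds by Lemma~\ref{lem:I} if $n=4$, and by Lemma~\ref{lem:II} if $n$ is odd. So $\Lambda(M)>\Lambda(\Sp^n)$. Proposition~\ref{prop:compact} and Lemma~\ref{lem:equiv}(ii) give the result.
\end{proof}

\section{Proof of Theorems~\ref{thm:flat} and~\ref{thm:Sob}}\label{sec:ProofFlat}

We assume (A3) and that $M$ is locally conformally flat. We take case (I) with $r=2$, so that $\Psi=\frac12|P|^2+\frac34|Q|^{4/3}$.

Fix $x_0\in M$ and invert a conformal chart at $x_0$. This gives a metric on $N:=M\setminus\{x_0\}$, in the given conformal class, whose end is isometric to $\{|x|\geq1\}\subset\R^4$ with the standard orientation. Let $N_R:=N\setminus\{|x|\geq R\}$. For a constant $j$-form $\omega$ on $\R^4$, let $\gamma_\omega$ be a smooth form on $N$ that depends linearly on $\omega$ and equals $\frac1ji_x\omega$ for $|x|\geq2$. Thus $d\gamma_\omega=\omega$ there. For $j\in\{2,3\}$ and $R>2$ define
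$$
m_R(\omega):=\inf_{\varphi\in C_0^\infty(N_R)}\frac j4\Big(\int_{N_R}|d\gamma_\omega+d\varphi|^{4/j}-|\omega|^{4/j}|B_R|\Big),\qquad m(\omega):=\inf_{R>2}m_R(\omega).
$$
The function $m$ has values in $[-\infty,\infty)$, is upper semicontinuous, and is positively homogeneous. It plays the role that the negative of the mass plays in \cite{Sch}.

\begin{prop}\label{prop:mass}
The mean of $m$ over the $SO(4)$-orbit of $\omega$ is nonpositive if $\omega$ is a $2$-form, and negative if $\omega$ is a nonzero $3$-form.
\end{prop}
\begin{proof}
Put $l:=4-j$ and $q:=4/l$, so that $q$ is the exponent conjugate to $4/j$. If $j=3$, let $e_1,\dots,e_4$ be any positive orthonormal coframe of $\R^4$. If $j=2$, let $e_1$ be any unit $2$-form and $e_2:=*e_1$. In both cases $*e_1,\dots,*e_q$ lie in one $SO(4)$-orbit. So it suffices to show
\begin{equation}\label{eq:masssum}
\sum_{i=1}^qm(*e_i)\leq0,\qquad\text{with strict inequality if }j=3.
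\end{equation}
We may assume that all terms are finite.

\emph{Step 1: Duality.} Fix $e=e_i$. For $l$-forms $\zeta$ put
$$
D_R(\zeta):=\frac1q\int_{N_R}|\zeta|^q-\int_{N_R}\zeta\wedge d\gamma_{*e}+\frac j4|B_R|.
$$
Let $Y$ minimize the $L^{4/j}(N_R)$-norm in the closure of the forms $d\gamma_{*e}+d\varphi$, and define $\zeta^R$ by $*\zeta^R=|Y|^{4/j-2}Y$. Then $\zeta^R$ is closed and $\int|\zeta^R|^q=\int|Y|^{4/j}=\int\zeta^R\wedge d\gamma_{*e}$. Hence $D_R(\zeta^R)=-m_R(*e)\leq-m(*e)$.

The difference $D_R(\zeta)-D_2(\zeta)$ is the integral over $2<|x|<R$ of
$$
\tfrac1q|\zeta|^q-\langle\zeta,e\rangle+\tfrac j4\gtrsim|\zeta-e|^2+|\zeta-e|^q.
$$
So along a sequence $R\to\infty$, the forms $\zeta^R$ converge weakly in $L^q_{\rm loc}(N)$ to a closed form $\zeta_i$. It satisfies $\zeta_i-e_i\in L^2\cap L^q$ on the end, and $D_R(\zeta_i)\leq-m(*e_i)$ for all $R>2$.

\emph{Step 2: A null Lagrangian.} We claim that
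\begin{equation}\label{eq:null}
\lim_{R\to\infty}\Big[\int_{N_R}\Big(\zeta_1\wedge\dots\wedge\zeta_q-\sum_i\zeta_i\wedge d\gamma_{*e_i}\Big)+(q-1)|B_R|\Big]=0.
\end{equation}
On $|x|>2$, the integrand together with the constant $q-1$ is a polynomial in the $\zeta_i-e_i$ whose terms have degree between $2$ and $q$. So the limit exists and is continuous under perturbations in $L^2\cap L^q$.

The annulus $t<|x|<2t$ has no cohomology in degree $l$. On it we can therefore write $\zeta_i-e_i=d\psi_i$ with $\|\psi_i\|_p\les t\|\zeta_i-e_i\|_p$ for $p\in\{2,q\}$. Cutting off $\psi_i$ and letting $t\to\infty$, we see that it suffices to prove \eqref{eq:null} when $\zeta_i=e_i$ near infinity.

In that case $\zeta_i=d\gamma_{e_i}+\eta_i$, where $\eta_i$ is closed and compactly supported in $N$. For large $R$, Stokes' Theorem gives
$$
\int_{N_R}\zeta_i\wedge d\gamma_{*e_i}=|B_R|,\qquad\int_{N_R}\zeta_1\wedge\dots\wedge\zeta_q=|B_R|+\int_M\eta_1\wedge\dots\wedge\eta_q.
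$$
The last integrand is a product of two closed $2$-forms in $L^2(M)$. Its integral vanishes because $H^2(M;\R)=0$. This proves \eqref{eq:null}.

\emph{Step 3: Positivity and rigidity.} Since $qj/4=q-1$, Steps 1 and 2 give
$$
-\sum_im(*e_i)\geq\int_N\Big(\frac1q\sum_i|\zeta_i|^q\,dv-\zeta_1\wedge\dots\wedge\zeta_q\Big).
$$
The integrand is nonnegative, by the Cauchy-Schwarz inequality if $q=2$ and by Hadamard's inequality if $q=4$.

Suppose that $q=4$ and that the integral vanishes. Then the local primitives $\Phi\in W^{1,4}$ of $(\zeta_1,\dots,\zeta_4)$ are weakly conformal maps into $\R^4$ with nonnegative Jacobian. In conformally flat charts, such a map is constant or a M\"obius transformation, by Liouville's theorem for $W^{1,n}$-maps \cite[Chapter~5]{IM}. So the $\zeta_i$ are smooth, and their common zero set is open and closed. On the end, $\zeta_i-e_i\in L^2$ forces $\zeta_i=e_i$.

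Hence $\sum\zeta_i\otimes\zeta_i$ is a complete flat metric on $N$ that lies in the conformal class and is Euclidean on the end. By the equality case of Bishop's volume comparison, $N$ with this metric is $\R^4$. The isometry is a rigid motion on the end, so it extends to a conformal diffeomorphism $M\to\Sp^4$. This contradicts (A3), and \eqref{eq:masssum} is proved.
\end{proof}

\begin{prop}\label{prop:flat}
Under the assumptions of this section, $\Lambda(M)>\Lambda(\Sp^4)$.
\end{prop}
\begin{proof}
Let $Z$ be a maximizer on $\Sp^4$ with $E(Z)=1$. Choose a Lebesgue point $y\in\R^4$ of $Z$, in the sense of $L^2\times L^{4/3}$, whose value $Z_0=(P_0,Q_0)$ has $Q_0\neq0$. By Proposition~\ref{prop:mass}, we can rotate $Z$ about $y$ so that $m(P_0)+m(Q_0)<0$. Put $\alpha_0:=\frac12i_xP_0$ and $\beta_0:=\frac13i_xQ_0$. Then there are $R,c>0$ and smooth forms $\alpha_*,\beta_*$ on $N$, equal to $\alpha_0,\beta_0$ outside $N_R$, such that
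$$
\int_{N_R}\Psi(d\alpha_*,d\beta_*)=\Psi(Z_0)|B_R|-c.
$$

Let $Z_\eps$ be the pair with coefficients $Z(y+\eps x)$. It satisfies $E(Z_\eps)=\eps^{-4}$ and $\cL(Z_\eps)=\eps^{-5}\Lambda(\Sp^4)$, and $Z_\eps\to Z_0$ locally in $L^2\times L^{4/3}$. By Lemma~\ref{lem:primitive} it has primitives with $(\alpha_\eps,\beta_\eps)\to(\alpha_0,\beta_0)$ in $L^4\times L^2$ on $B_{R+1}$. Let $\chi$ be smooth, with $\chi=0$ on $N_R$ and $\chi=1$ outside $N_{R+1}$, and set
$$
\tilde\alpha_\eps:=\alpha_*+\chi(\alpha_\eps-\alpha_0),\qquad\tilde\beta_\eps:=\beta_*+\chi(\beta_\eps-\beta_0).
$$
Outside $N_{R+1}$ these forms equal $\alpha_\eps,\beta_\eps$, so $\tilde Z_\eps:=(d\tilde\alpha_\eps,d\tilde\beta_\eps)\in\cZ(M)$. On $N_{R+1}$ they converge to $\alpha_*,\beta_*$, together with their differentials, in the norms above. Consequently
$$
E(\tilde Z_\eps)=\eps^{-4}-c+o(1),\qquad\cL(\tilde Z_\eps)=\eps^{-5}\Lambda(\Sp^4)+O(1).
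$$
It follows that $\Lambda(M)\geq\Lambda(\Sp^4)\big(1+\frac54c\,\eps^4+o(\eps^4)\big)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:flat} and~\ref{thm:Sob}]
Take case (I) with $r=2$. If (A2) holds, then $\Lambda(M)>\Lambda(\Sp^n)$ by Theorem~\ref{thm:Aubin} and Lemma~\ref{lem:I}. If (A3) holds and (A2) fails, the same inequality is Proposition~\ref{prop:flat}. Both theorems now follow from Proposition~\ref{prop:compact} and Lemma~\ref{lem:equiv}.
\end{proof}

\appendix

\section{Some technical results}

\begin{lem}\label{lem:primitive}
Let $2\leq r\leq n-1$ and $P\in X^r(\Sp^n)$. Let $B\subset\R^n$ be a ball and $\alpha_0$ a smooth $(r-1)$-form on $\R^n$. Then $P$ has a primitive $\alpha$ on $\Sp^n$ with
$$
\|\alpha-\alpha_0\|_{L^{n/(r-1)}(B)}\leq C(n)\|P-d\alpha_0\|_{L^{n/r}(2B)}.
$$
\end{lem}
\begin{proof}
By scaling we may take the unit ball. For $1<p<\infty$, every closed form $\omega\in L^p(2B)$ of positive degree equals $d\gamma$ with $\|\gamma\|_{W^{1,p}}\les\|\omega\|_p$, see \cite{IL}. So $P-d\alpha_0=d\gamma$ on $2B$, where $\|\gamma\|_{n/(r-1)}\les\|P-d\alpha_0\|_{n/r}$. The form $\cR P-\alpha_0-\gamma$ is closed on $2B$, so it equals $d\psi$ with $\psi\in W^{1,n/(r-1)}$. Take $\alpha:=\cR P-d(\chi\psi)$, where $\chi\in C_0^\infty(2B)$ equals $1$ on $B$.
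\end{proof}

\begin{lem}\label{lem:regularity}
Let $Z$ be a critical point of $J$ on $\Sp^n$ in case (II), and put $p:=n/r=\frac{2n}{n+1}$. Then $V:=|Z|^{p/2-1}Z\in W^{1,2}$.
\end{lem}
\begin{proof}
Let $Z_t,V_t$ be the pullbacks of $Z,V$ under a one-parameter group of rotations. Put $D:=Z_t-Z$ and $w_t:=(|Z_t|+|Z|)^{1-p/2}$. The standard monotonicity inequalities for the $p$-th power read
$$
\langle\Psi'(Z_t)-\Psi'(Z),D\rangle\sim w_t^{-2}|D|^2\sim|V_t-V|^2.
$$
Both $Z$ and $Z_t$ are critical points, and $\cR$ has order $-1$. Hence
\begin{equation}\label{eq:diff}
\|V_t-V\|_2^2\les\cL(D)\les\|D\|_{H^{-1/2}}^2.
\end{equation}
The functions $w_t^{2n}$ are uniformly integrable. Given $\eps>0$, choose $L$ such that $\|w_t\|_{L^{2n}(w_t>L)}\leq\eps$ for all $t$. Let $D_1,D_2$ be the restrictions of $D$ to $\{w_t\leq L\}$ and $\{w_t>L\}$. Then
$$
\|D_1\|_2\les L\|V_t-V\|_2,\qquad\|D_2\|_{H^{-1/2}}\les\|D_2\|_p\les\eps\|V_t-V\|_2.
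$$
Let $\Pi$ be the spectral projection of the Hodge Laplacian onto $[0,\lambda^2]$. It has finite rank and commutes with rotations, so $\|\Pi D\|_2\leq C_\lambda|t|$. Estimating $(1-\Pi)D_1$ and $(1-\Pi)D_2$ separately, we get
$$
\|D\|_{H^{-1/2}}\les C_\lambda|t|+(L\lambda^{-1/2}+\eps)\|V_t-V\|_2.
$$
Choose first $\eps$ small and then $\lambda$ large. Then \eqref{eq:diff} yields $\|V_t-V\|_2\les|t|$. Since Killing fields span every tangent space, $V\in W^{1,2}$.
\end{proof}

\end{document}
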